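\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Avalanche Exponents of the Abelian Sandpile\\ on Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Bak--Tang--Wiesenfeld sandpile on sparse random networks whose degrees follow a power law with exponent $\gamma>2$. In 2003 Goh, Lee, Kahng and Kim predicted that avalanches leave the mean-field universality class at $\gamma=3$: for $2<\gamma<3$ the size exponent should be $\gamma/(\gamma-1)$ and the dynamic exponent $(\gamma-1)/(\gamma-2)$. We prove this prediction. We obtain the exact tail asymptotics of size, area and duration in the limit of vanishing dissipation, including the logarithmic corrections at $\gamma=3$. On the limiting tree the asymptotics hold almost surely, with the same deterministic constants at every vertex. We also identify the stationary law of the sandpile with random loss of grains on any finite graph.
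\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Abelian sandpile is a model of cascading failures. Each vertex $v$ of a finite graph holds a number of grains. When this number reaches $\deg(v)$ the vertex \emph{topples}, and sends one grain towards each neighbour. Every grain sent is lost on the way with a small probability $\e>0$, independently. Grains are added one at a time at uniformly chosen vertices, and after each addition the unstable vertices topple in parallel rounds until none is left. This is an \emph{avalanche}. Its \emph{size} $S$ is the number of topplings, its \emph{area} $A$ is the number of vertices that topple, and its \emph{duration} $T$ is the number of rounds.

The model goes back to Bak, Tang and Wiesenfeld \cite{BTW}, and its algebraic structure to Dhar \cite{Dhar}. On regular trees, stationary avalanches have the mean-field tail $\P(S>n)\asymp n^{-1/2}$, as shown by Dhar and Majumdar \cite{DM}. Hutchcroft \cite{Hut} extended this to every nonamenable graph of bounded degree. J\'arai, Ruszel and Saada \cite{JRS} proved the upper bound $Cn^{-1/2}$ on all supercritical Galton--Watson trees, and a matching lower bound when the offspring law has an exponential moment.

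Many networks are instead \emph{scale-free}: the proportion of vertices of degree $k$ decays like $k^{-\gamma}$. Goh, Lee, Kahng and Kim \cite{GLKK} studied the above dynamics on such networks. They assumed that a vertex of degree $k$ which receives a grain topples with probability $1/k$, independently of the others. This led them to predict that
\begin{equation}\label{prediction}
\P(S=n)\approx n^{-\tau},\quad \P(T=n)\approx n^{-z},\quad S\approx T^z,
\qquad \tau=\frac{\gamma}{\gamma-1},\quad z=\frac{\gamma-1}{\gamma-2},
\end{equation}
for $2<\gamma<3$, with the mean-field values $\tau=3/2$, $z=2$ for $\gamma>3$ and logarithmic corrections at $\gamma=3$. Stationary heights are neither uniform nor independent, so the argument is only heuristic. Here we prove \eqref{prediction}, in the form of asymptotics for tail probabilities.

\subsection{Statement of results}

Let $D$ be a random variable in $\N$, the degree of a typical vertex. We always assume that $\E[D(D-2)]>0$, and that
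\begin{equation}\label{H}\tag{H}
\text{either}\quad \P(D>k)\sim c_0k^{1-\gamma}\ \text{ with } c_0>0,\ 2<\gamma\le3,
\qquad\text{or}\quad \E[D^2]<\infty .
\end{equation}
The second case contains all power laws with $\gamma>3$. Put $\alpha=\gamma-1$ in the first case and $\alpha=2$ in the second.

Let $(\T,o)$ be the unimodular Galton--Watson tree with degree $D$ (see Section \ref{sec:tree}), and let $\P_\infty$ be its law conditioned to be infinite. We consider finite connected simple graphs $G_N$, possibly random, which converge locally to $\P_\infty$. This means that for each $r$ the ball of radius $r$ around a uniform vertex converges in law to the corresponding ball of $\T$. The standard examples are the giant components of the erased configuration model and of the Chung--Lu graph \cite[Chapters 3--4]{vdH}.

For positive constants $K,\chi$, given in \eqref{K} and \eqref{chi}, define
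\begin{equation}\label{rates}
\begin{aligned}
\sigma_n&=\frac{(Kn)^{-1/\alpha}}{\Gamma(1-1/\alpha)},
& r_n&=\Big(\frac{\chi}{(\alpha-1)Kn}\Big)^{\frac1{\alpha-1}}
&&\text{if $\gamma<3$ or $\E[D^2]<\infty$},\\
\sigma_n&=\Big(\frac{2}{\pi Kn\log n}\Big)^{1/2},
& r_n&=\frac{\chi}{Kn\log n}
&&\text{if $\gamma=3$}.
\end{aligned}
\end{equation}
Write $\P_{N,\e}$ for the law of an avalanche of the stationary sandpile on $G_N$, started at a uniform vertex.

\begin{Theorem}\label{th:network}
There is a law $\mathbf P$ for $(S,A,T)$, depending only on the law of $D$, such that
\[
\lim_{\e\to0}\ \limsup_{N\to\infty}\ \big|\P_{N,\e}(X>n)-\mathbf P(X>n)\big|=0
\]
for all $n$ and $X\in\{S,A,T\}$. As $n\to\infty$,
\[
\mathbf P(S>n)\sim\mathbf P(A>n)\sim\sigma_n,\qquad \mathbf P(T>n)\sim r_n .
\]
\end{Theorem}

The law $\mathbf P$ is the average over $\T$ of the avalanche law under the infinite-volume sandpile measure $\nu=\nu_\T$. The averaging turns out to be unnecessary.

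\begin{Theorem}\label{th:tree}
For $\P_\infty$-almost every $\T$, and for every vertex of $\T$, the avalanche started at that vertex satisfies
\[
\nu(S>n)\sim\nu(A>n)\sim\sigma_n,\qquad \nu(T>n)\sim r_n .
\]
\end{Theorem}

So, to leading order, a hub and a leaf are equally likely to start a large avalanche. If $D\ge3$ then $\T$ is nonamenable. Hence bounded degree cannot be replaced by unimodularity and finite mean degree in the universality theorem of \cite{Hut}.

Our last result gives the relation $S\approx T^z$. For $s\ge0$ let $w(s)>s^{1/\alpha}$ be determined by
\begin{equation}\label{w}
\int_{w(s)}^\infty\frac{\alpha-1}{u^\alpha-s}\,du=1 .
\end{equation}

\begin{Theorem}\label{th:dynamic}
Let $v_n=(\alpha-1)n/(\chi r_n)$. Conditionally on $T>n$, the ratio $S/v_n$ converges in law to a random variable in $(0,\infty)$ with Laplace transform $w(s)-s^{1/\alpha}$. This holds under $\mathbf P$, and under $\nu$ for $\P_\infty$-almost every $\T$.
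\end{Theorem}

Here $v_n$ has order $n^{(\gamma-1)/(\gamma-2)}$ for $\gamma<3$, order $n^2\log n$ for $\gamma=3$, and order $n^2$ when $\E[D^2]<\infty$.

\subsection{Sketch of the proof}

\subsubsection{Avalanches on the tree}
An avalanche is a sequence of waves. On a tree, a wave is distributed as a cluster of an independent percolation, whose parameters are return probabilities of the random walk. Each parameter depends on a whole infinite subtree. The generating function $F$ of the cluster therefore solves a random recursion, which does not close when one takes expectations. We proceed as follows.
\begin{itemize}
\item[Step 1.] We find a weighted mean which is exactly preserved by the linear part of the recursion. Taking this mean leaves a scalar equation for the nonlinear part.
\item[Step 2.] We prove a rigidity estimate: a small nonnegative function which almost solves the linear recursion is close in $L^1$ to a deterministic multiple of the escape probability. No second moment of the degrees is used, and the bound is strong enough for the Borel--Cantelli lemma. This is the main step.
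\item[Step 3.] We evaluate the nonlinear part, which is carried by the hubs when $\gamma\le3$. We then show that all waves after the first stay close to the starting vertex.
\end{itemize}

\subsubsection{From the tree to the network}
With random losses the stationary law is not uniform on the usual recurrent configurations. It becomes explicit once we record which grains were lost in the \emph{last} toppling of each vertex. This links it to the spanning forest of a killed random walk, whose local limit can be read from Wilson's algorithm.

\subsection{Related models and open questions}

The closest rigorous work is \cite{JRS}, from which we take the description of waves on a tree. Its proofs use the conductance martingale of Morris \cite{Morris}, whose martingale property is the identity $La=a$ below. Our weighted mean is a relative of the stationary measure for the harmonic flow of Lyons, Pemantle and Peres \cite{LPP}. The exponents that we obtain are those of a critical branching process in the domain of attraction of an $\alpha$-stable law, for which see Slack \cite{Slack}.

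In the physics literature the branching approximation has been refined by No\"el, Brummitt and D'Souza \cite{NBD}, and revisited in \cite{FKC}. Power laws for avalanches have been proved on some self-similar graphs \cite{MN,CCC}, using their recursive structure.

\subsubsection{Open questions}
We do not prove local estimates for $\mathbf P(S=n)$. We also let $\e\to0$ before $n\to\infty$, and it would be interesting to describe the cutoff produced by a positive $\e$ or a finite $N$. Finally, preferential attachment graphs have correlated degrees and are not covered by our assumptions.

\subsection*{Organization of the paper}
Section \ref{sec:model} describes the tree and its sandpile. Sections \ref{sec:prelim} and \ref{sec:rigid} contain Steps 1 and 2, and Sections \ref{sec:wave} and \ref{sec:aval} contain Step 3. Finite networks are treated in Section \ref{sec:finite}, using the stationary law found in Appendix \ref{app}.

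\subsection*{Notation}
We take $\N=\{0,1,\dots\}$. Constants $c,C\in(0,\infty)$ depend only on the law of $D$ and may change between occurrences. The distance from $o$ to $v$ is $|v|$, and $\rad W=\max_{v\in W}|v|$, with $\rad\emptyset=-1$. Expectation under $\nu$ is written $\nu[\,\cdot\,]$.

\section{The sandpile on the limiting tree}\label{sec:model}

\subsection{The tree and its conductances}\label{sec:tree}

Let $\hat D$ have law $\P(\hat D=k-1)=k\P(D=k)/\E D$. A \emph{branch} is a Galton--Watson tree with offspring $\hat D$. It is supercritical, and its offspring mean is infinite in the first case of \eqref{H}. The tree $\T$ consists of a root $o$ joined to the roots of $D$ independent branches $B_1,\dots,B_D$. We use $\P$ and $\E$ for the unconditioned law, and put $\theta=\P(\T\text{ is infinite})$.

If $F$ is a function of a rooted tree and $v\ne o$, then $F(v)$ is its value on the subtree of descendants of $v$. We write $F_i=F(B_i)$, and $\E F$ for the mean of $F$ on a branch.

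Let $a(v)$ be the probability that simple random walk from $v$ never visits the parent of $v$, and let $q=1-a$. Equivalently, $a(v)$ is the effective conductance from that parent to infinity through $v$. The series and parallel laws give
\begin{equation}\label{series}
q(v)=\frac1{1+\sum_u a(u)},\qquad a(v)=q(v)\sum_u a(u).
\end{equation}
Here and below, sums and products over $u$ run over the children of $v$. The effective conductance from $o$ to infinity is $\Lambda=\sum_{i\le D}a_i$. Fractions with denominator $\Lambda$ are set to zero when $\Lambda=0$. With $b=\E a$, the constants in \eqref{rates} are
\begin{equation}\label{K}
K=\frac1\theta\times
\begin{cases}
c_0\,b^\alpha\,\Gamma(2-\alpha)/(\alpha-1)&\text{if }\gamma<3,\\
c_0\,b^2&\text{if }\gamma=3,\\
3\,\E\big[\Lambda^{-1}\sum_{i<j<k}a_ia_ja_k\big]&\text{if }\E[D^2]<\infty,
\end{cases}
\end{equation}
\begin{equation}\label{chi}
\chi=\E_\infty[D-2].
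\end{equation}
Set $\psi(x)=Kx^2\log(1/x)$ if $\gamma=3$, and $\psi(x)=Kx^\alpha$ otherwise. Near zero this function is increasing and regularly varying of index $\alpha$, and
\begin{equation}\label{psi}
\sigma_n\sim\frac{\psi^{-1}(1/n)}{\Gamma(1-1/\alpha)},\qquad
\psi(r_n)\sim\frac{\chi r_n}{(\alpha-1)n}=\frac1{v_n}.
\end{equation}

\subsection{Waves}

Under $\P_\infty$ the tree is transient (see Lemma \ref{le:resistance}), and all components of its wired spanning forest are one-ended \cite{Hut16}. Consider the sandpile without losses on a ball of $\T$, where grains that leave the ball disappear. By J\'arai and Werning \cite[Theorem 3]{JW}, its stationary law converges as the ball grows. The limit $\nu$ does not depend on the choice of root. Avalanches are $\nu$-almost surely finite by J\'arai and Redig \cite{JR}; see \cite[Section 2]{JRS}.

Add a grain at $o$. If $o$ becomes unstable, topple it once and then stabilize all other vertices. The vertices which topple form the first \emph{wave} $W^1$, and each of them topples once. Repeating this while $o$ is unstable defines $W^2,W^3,\dots$, and the remaining waves are empty. By the Abelian property, $S=\sum_j|W^j|$.

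On a tree the waves have a simple structure \cite[Lemma 1 and its proof]{JRS}. The first is the component of $o$ in $\{v:\eta(v)=\deg(v)-1\}$, where $\eta$ is the configuration. For a set $W$, let $W^\circ$ be the component of $o$ among the vertices of $W$ whose neighbours all lie in $W$. Then
\begin{equation}\label{nested}
W^{j+1}=(W^j)^\circ,\qquad\text{and hence}\qquad A=|W^1|.
\end{equation}

Given $\T$, declare the edge from each $v\ne o$ to its parent \emph{open} with probability $q(v)$, independently. Let $\cC$ be the open cluster of $o$, and write $E_\T$ for expectation over this percolation. For any nonnegative function $\Phi$ of finite sets with $\Phi(\emptyset)=0$,
\begin{equation}\label{IKP}
\nu\Big[\sum_{j\ge1}\Phi(W^j)\Big]=\frac1\Lambda\,E_\T\big[\Phi(\cC);\ |\cC|<\infty\big].
\end{equation}
In a finite ball, this is the bijection of Ivashkevich, Ktitarev and Priezzhev \cite{IKP} between waves and two-component spanning forests, combined with Wilson's algorithm; see \cite[Lemmas 3--4]{JRS}. It passes to the limit for indicators of finite sets, because the waves are distinct and determined by $W^1$, which is finite. The general case follows by summation. We will see in Proposition \ref{prop:recursion} that $\cC$ is almost surely finite.

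\begin{Lemma}\label{le:duration}
On an infinite tree,
\[
\rad W^1+1\le T\le\max\{\rad W^1+1,\ 3\rad W^2+3\}.
\]
\end{Lemma}
\begin{proof}
A vertex $v$ cannot topple before round $|v|+1$, which gives the lower bound. We claim that each $v\in W^j$ has toppled $j$ times by round $|v|+2j-1$, and use induction on this number. By \eqref{nested} and the induction hypothesis, one round earlier the parent of $v$ has toppled at least $j$ times, and $v$ and its children at least $j-1$ times. Since $v$ started with $\deg(v)-1$ grains, it has by then held at least $j\deg(v)$ grains in total, and the claim follows. For $v=o$ the added grain replaces the extra toppling of the parent.

If $j\ge2$ and $W^j\neq\emptyset$, then $W^2$ contains the ball of radius $j-2$ around $o$. Thus $j\le\rad W^2+2$, which gives the upper bound.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Moments of the resistance}

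\begin{Lemma}\label{le:resistance}
Almost surely $\Lambda>0$ if $\T$ is infinite, and $\E_\infty[\Lambda^{-p}]<\infty$ for all $p\geq1$.
\end{Lemma}
\begin{proof}
Condition a branch to be infinite and keep the vertices with infinitely many descendants. They form a Galton--Watson tree in which a vertex has at least one child, and at least two with some probability $\rho>0$. Let $R_n$ be one plus the resistance between its root and its $n$-th generation, so that $R_n\uparrow1/a$. Two resistances $R,R'$ in parallel give at most $(R+R')/4$. Hence
\[
\|R_{n+1}\|_p\le1+(1-\rho+\rho2^{-p})^{1/p}\|R_n\|_p,
\]
and $\|R_n\|_p$ is bounded. Finally, $\E[\Lambda^{-p};\Lambda>0]\le\E D\cdot\E[a^{-p};a>0]$.
\end{proof}

\subsection{An invariant mean}

For a function $F$ of a branch define
\[
LF(v)=q(v)\sum_uF(u),\qquad
\av F=\frac{\E D}{\theta}\,\E[\kappa(a)F],\qquad
\kappa(t)=\E\Big[\frac a{t+a-ta};\ a>0\Big].
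\]
By \eqref{series} we have $La=a$. Since $b\le\kappa\le1$ on $[0,1]$, we have $c\,\E F\le\av F\le C\,\E F$ for $F\ge0$.

Let $\bar B_j$ be the tree rooted at $o$ which is left after removing $B_j$ from $\T$. Put $\bar q_j=q(\bar B_j)=1/(1+\Lambda-a_j)$.

\begin{Lemma}\label{le:mean}
For every $F\ge0$,
\begin{equation}\label{twoforms}
\theta\av F=\E\Big[\sum_{j\le D}\frac{a_j}{\Lambda}\,\frac{F(\bar B_j)}{\bar q_j}\Big]
=\E\Big[\sum_{j\le D}\frac{\Lambda-a_j}{\Lambda}\,F_j\Big].
\end{equation}
Consequently $\av{LF}=\av F$, $\av q=1$ and $\av a=\chi$.
\end{Lemma}
\begin{proof}
Let $B,B'$ be independent branches. By the definition of $\hat D$, for every $h\ge0$,
\[
\E\sum_{j\le D}h(B_j,\bar B_j)=\E D\cdot\E[h(B,B')]=\E\sum_{j\le D}h(\bar B_j,B_j).
\]
Take $h(B,B')=a(B)F(B')/(1-q(B)q(B'))$, set to zero if $a(B)=0$. The middle term is $\theta\av F$. Since $1-q_j\bar q_j=\Lambda\bar q_j$ and $a(\bar B_j)=(\Lambda-a_j)\bar q_j$, the other two terms are those of \eqref{twoforms}.

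Now $LF(\bar B_j)/\bar q_j=\sum_{i\ne j}F_i$. So the first formula applied to $LF$ equals the second applied to $F$. The first formula also gives $\av q=1$, and the second gives $\av1=\E_\infty[D-1]$. Subtracting, $\av a=\chi$.
\end{proof}

We will use the following lower bound three times. Fix $k\ge2$ with $\P(\hat D=k)>0$. A vertex with $k$ children has $q\ge1/(k+1)$. Suppose that $F\geq0$, and that whenever $v$ has $k$ children, $F(v)/q(v)$ is at least a function $\phi\ge0$ of the subtrees of its first two children. Then
\begin{equation}\label{twochildren}
\av F\ge c\,\E[\phi(B,B')].
\end{equation}

\section{Rigidity of approximate solutions}\label{sec:rigid}

Multiples of $a$ solve $LF=F$. The next proposition shows that they are essentially the only small nonnegative approximate solutions. The idea is that $L$ creates cancellations in $F-ta$ if this function takes both signs, and the invariance of $\av\cdot$ leaves no room for them.

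\begin{Proposition}\label{prop:rigid}
Let $F$ take values in $[0,1]$, and suppose that $x=\E F/b\in(0,1/2]$. Suppose also that $F\le LF+e$, where $e\ge0$ and $\E e\le\delta x$. Then
\[
\E|F-xa|\le Cx\big(\sqrt\delta+\delta\log(1/x)\big).
\]
\end{Proposition}
\begin{proof}
For $t>0$ let $U_t$ and $V_t$ be the positive and negative parts of $F-ta$. As $La=a$, we have $F-ta\le LU_t-LV_t+e$, and so
\[
U_t\le LU_t-\min(LU_t,LV_t)+e .
\]
Since $\av{LU_t}=\av{U_t}<\infty$, it follows that $\av{\min(LU_t,LV_t)}\le\av e$. By \eqref{twochildren},
\begin{equation}\label{overlap}
\E\min(U_t,V_t')\le C\delta x\qquad\text{for all }t>0,
\end{equation}
where $V_t'$ is an independent copy of $V_t$.

We first use \eqref{overlap} with large $t$, to bound the upper tail of $F$. Fix $\beta\in(0,1/2]$ with $\P(a\ge2\beta)\ge2\beta$, and put $M=2x/\beta^2$. For $t\ge M/2$, Markov's inequality gives $\P(F>\beta t)\le\beta$, so that $\P(V_t\ge\beta t)\ge\beta$. Also $U_t\ge t$ when $F\ge2t$. Thus \eqref{overlap} yields $\P(F\ge2t)\le C\delta x/t$. Integrating, and using $F\le1$,
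\begin{equation}\label{uppertail}
\E(F-M)^+\le C\delta x\log(1/x).
\end{equation}

Now take $t=x$. Then $\E U_x=\E V_x$ and $V_x\le x\le M$. Since $\min(y,y')\ge yy'/M$ on $[0,M]^2$, we get from \eqref{overlap} that
\[
\big(\E\min(U_x,M)\big)^2\le\E\min(U_x,M)\cdot\E V_x\le CM\delta x\le C\delta x^2 .
\]
Finally $\E|F-xa|=2\E U_x\le2\E\min(U_x,M)+2\E(F-M)^+$, and \eqref{uppertail} completes the proof.
\end{proof}

\section{Asymptotics for a single wave}\label{sec:wave}

\subsection{The nonlinear term}

For $y_1,\dots,y_k\in[0,1]$ let
\[
H(y_1,\dots,y_k)=\sum_iy_i-1+\prod_i(1-y_i).
\]
This is the mean of $(Y-1)^+$, where $Y$ is a sum of independent Bernoulli variables with parameters $y_i$. In particular $H$ is nonnegative and nondecreasing. For $F$ with values in $[0,1]$ set
\[
\cN F(v)=q(v)\,H\big((F(u))_u\big).
\]
By independence, $\E H(F_1,\dots,F_D)=\Psi(\E F)$, where
\[
\Psi(m)=\E[h_D(m)],\qquad h_k(m)=km-1+(1-m)^k .
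\]
If $\E[D^2]<\infty$ then $\Psi(m)\le Cm^2$. Otherwise we write
\[
\Psi(m)=\int_0^\infty m(1-e^{-mt})\,\P(D>t)\,dt+O(m^2),
\]
and \eqref{H} gives $\Psi(bx)\sim\theta\psi(x)$ as $x\to0$. In all cases $\Psi(m)\le Cm^{1+c}$.

\begin{Lemma}\label{le:nonlinear}
For every $F$ with values in $[0,1]$ we have $\theta\av{\cN F}\le\Psi(\E F)$. If $F$ varies in such a way that $x=\E F/b\to0$ and $F/x\to a$ in $L^1$, then $\av{\cN F}\sim\psi(x)$.
\end{Lemma}
\begin{proof}
Write $m=\E F$, $H_*=H(F_1,\dots,F_D)$ and $H_j=H((F_i)_{i\ne j})$. By \eqref{twoforms},
\begin{equation}\label{Nroot}
\theta\av{\cN F}=\E\sum_j\frac{a_j}\Lambda H_j .
\end{equation}
The first claim follows from $H_j\le H_*$.

Suppose that $\E[D^2]<\infty$. Given $D=k$, expanding the product and using independence shows that $H_j/x^2$ converges in $L^1$ to the sum of $a_ia_{i'}$ over pairs $i<i'$ different from $j$. Moreover $\E[H_*\mid D=k]\le k^2x^2$. Dominated convergence in \eqref{Nroot} gives $\av{\cN F}\sim Kx^2$.

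Suppose now that $\E[D^2]=\infty$. We claim that
\begin{equation}\label{defect}
0\le H_*-\sum_j\frac{a_j}\Lambda H_j\le\sum_j\bar q_j\,F_j\min\Big(1,\sum_{i\ne j}F_i\Big).
\end{equation}
If $\Lambda>0$, this follows from $H_*-H_j=F_j\big(1-\prod_{i\ne j}(1-F_i)\big)$ and $a_j/\Lambda\le\bar q_j$. If $\Lambda=0$, then $\bar q_j=1$, and it follows from $(Y-1)^+\le Y\1_{\{Y\ge2\}}$.

Let $\zeta_k=\E[1/(1+a_1+\dots+a_{k-2})]$, with independent copies of $a$. Then $\zeta_k\downarrow0$. Given $D=k\ge2$, the right side of \eqref{defect} has mean at most $\zeta_k\,km\min(1,km)$. To see this, note that $F_j$ is independent of the other two factors, and bound $\bar q_jF_i$ by omitting $a_i$ from the denominator of $\bar q_j$. On the other hand,
\[
h_k(m)=m\sum_{i=0}^{k-1}\big(1-(1-m)^i\big)\ge c\,km\min(1,km).
\]
Splitting according to whether $D\le k$, we obtain for every $k\ge2$
\[
0\le\Psi(m)-\theta\av{\cN F}\le k^2m^2+C\zeta_k\Psi(m).
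\]
As $m^2=o(\Psi(m))$, we conclude that $\theta\av{\cN F}\sim\Psi(m)\sim\theta\psi(x)$.
\end{proof}

\subsection{A scalar recursion}

For $v\ne o$, let $\cC_v$ be the set of vertices in the subtree of $v$ which are joined to the parent of $v$ by open edges. For $n\ge1$ and $\lambda\ge0$ set
\[
F^{n,\lambda}(v)=1-E_\T\big[e^{-\lambda|\cC_v|};\ \text{no vertex of $\cC_v$ is at distance $n$ from the parent of $v$}\big].
\]
This is nonincreasing in $n$ and nondecreasing in $\lambda$. Let $F^{\infty,\lambda}$ be its limit as $n\to\infty$. Conditioning on the first edge gives, for $n\le\infty$,
\begin{equation}\label{recursion}
\begin{split}
F^{n+1,\lambda}&=q\Big(1-e^{-\lambda}\prod_u\big(1-F^{n,\lambda}(u)\big)\Big)\\
&=LF^{n,\lambda}-\cN F^{n,\lambda}+(1-e^{-\lambda})\,q\prod_u\big(1-F^{n,\lambda}(u)\big).
\end{split}
\end{equation}
Define the numbers $x_{n,\lambda}=\E F^{n,\lambda}/b$ and $y_{n,\lambda}=\av{F^{n,\lambda}}/\chi$.

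\begin{Proposition}\label{prop:recursion}
The cluster $\cC$ is almost surely finite. Let $(n,\lambda)\to(\infty,0)$ with $(n,\lambda)\ne(\infty,0)$, and write $x=x_{n,\lambda}$. Then $x\to0$ and $y_{n,\lambda}\sim x$. Moreover, eventually
\begin{equation}\label{L1}
\lambda+\E|F^{n,\lambda}-xa|\le Cx^{1+c},
\end{equation}
and
\begin{equation}\label{scalar}
\chi\,(y_{n,\lambda}-y_{n+1,\lambda})=(1+o(1))\,\psi(y_{n,\lambda})-(1+o(1))\,\lambda .
\end{equation}
\end{Proposition}
\begin{proof}
Apply $\av\cdot$ to \eqref{recursion}. By Lemma \ref{le:mean},
\begin{equation}\label{balance}
\av{F^{n,\lambda}-F^{n+1,\lambda}}+(1-e^{-\lambda})\Big\langle q\prod_u\big(1-F^{n,\lambda}(u)\big)\Big\rangle=\av{\cN F^{n,\lambda}}.
\end{equation}
At $(n,\lambda)=(\infty,0)$ the left side vanishes. Since $H(y_1,y_2,\dots)\ge y_1y_2$, the bound \eqref{twochildren} gives $\E F^{\infty,0}=0$. So all clusters are finite.

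It follows that $F^{n,\lambda}\to0$ almost surely as $(n,\lambda)\to(\infty,0)$. Hence $x\to0$, and the second term of \eqref{balance} is $(1+o(1))\lambda$, because $\av q=1$. Both terms on the left are nonnegative, and the right side is at most $Cx^{1+c}$ by Lemma \ref{le:nonlinear}. Therefore
\[
e=F^{n,\lambda}-F^{n+1,\lambda}+\lambda\qquad\text{satisfies}\qquad\lambda\le\E e\le Cx^{1+c}.
\]
By \eqref{recursion} we have $F^{n,\lambda}\le LF^{n,\lambda}+e$, and Proposition \ref{prop:rigid} gives \eqref{L1}. This implies $y_{n,\lambda}\sim x$, since $\av a=\chi$. Now \eqref{scalar} follows from \eqref{balance} and Lemma \ref{le:nonlinear}.
\end{proof}

\begin{Corollary}\label{cor:three}
As $\lambda\to0$ and $n\to\infty$, for fixed $s>0$,
\[
x_{\infty,\lambda}\sim\psi^{-1}(\lambda),\qquad x_{n,0}\sim r_n,\qquad x_{n,s/v_n}\sim w(s)\,r_n .
\]
\end{Corollary}
\begin{proof}
It is enough to prove these with $y$ in place of $x$. For $n=\infty$, equation \eqref{scalar} reads $\psi(y_{\infty,\lambda})\sim\lambda$, which is the first claim.

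For $\lambda=0$, it shows that $y_{n+1,0}\sim y_{n,0}$, and that the integral of $1/\psi$ between these two numbers tends to $1/\chi$. Summing over $n$ gives
\[
\frac{y_{n,0}}{(\alpha-1)\psi(y_{n,0})}\sim\frac n\chi,
\]
and the second claim follows from \eqref{psi}.

For the third, take $\lambda=s/v_n$, and let $f_n$ be the piecewise linear function with $f_n(k/n)=y_{k,\lambda}/r_n$. We have $F^{k,0}\le F^{k,\lambda}\le F^{k,0}+F^{\infty,\lambda}$. So the first two claims give, locally uniformly in $t>0$,
\[
t^{-1/(\alpha-1)}-o(1)\le f_n(t)\le t^{-1/(\alpha-1)}+s^{1/\alpha}+o(1).
\]
By \eqref{scalar}, \eqref{psi} and regular variation, $(\alpha-1)f_n'=s-f_n^\alpha+o(1)$ locally uniformly. Thus $(f_n)$ is precompact, and every limit $f$ solves $(\alpha-1)f'=s-f^\alpha$ with $f(0+)=\infty$. Separating variables gives $f(1)=w(s)$.
\end{proof}

\section{From waves to avalanches}\label{sec:aval}

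\subsection{The later waves}

\begin{Lemma}\label{le:later}
There are a constant $c_1>0$ and a function $Z$ of the tree, with $\E Z<\infty$, such that $\P_\infty$-almost surely
\[
\nu[\Xi]\le\frac Z\Lambda,\qquad\text{where}\quad\Xi=\sum_{j\ge2}\ \sum_{v\in W^j}e^{c_1|v|}.
\]
\end{Lemma}
\begin{proof}
Define functions of a branch by $J^1=q$ and
\[
J^{n+1}(v)=q(v)\sum_uJ^n(u)\prod_{u'\ne u}q(u').
\]
A vertex at depth $n\ge1$ can lie in $\cC^\circ$ only if its path to $o$ is open and so is every edge touching an interior vertex of that path. The $E_\T$-expected number of such vertices is $\sum_{i\le D}J^n_i$.

For any sibling $u''$ of $u$ we have $1-\prod_{u'\ne u}q(u')\ge a(u'')$. So Lemma \ref{le:mean} and \eqref{twochildren} give
\[
\av{J^n}-\av{J^{n+1}}=\av{LJ^n-J^{n+1}}\ge c\,b\,\E J^n\ge c\av{J^n}.
\]
Hence $\E J^n$ decays exponentially. For small $c_1$, the variable $Z=1+\sum_{n\ge1}e^{c_1n}\sum_{i\le D}J^n_i$ therefore has finite mean. By \eqref{nested} and \eqref{IKP},
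\[
\nu[\Xi]=\frac1\Lambda\,E_\T\sum_{v\in\cC^\circ}e^{c_1|v|}\le\frac Z\Lambda.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{th:tree} and \ref{th:dynamic}}

Let $X$ be either $S$ or $A$, for the avalanche started at $o$, and set
\[
\ell_{n,\lambda}=1-\nu\big[e^{-\lambda X};\ T\le n\big].
\]
This is a function of $\T$. We first compare it with the number $x_{n,\lambda}$.

\begin{Proposition}\label{prop:root}
As $(n,\lambda)\to(\infty,0)$ with $(n,\lambda)\neq(\infty,0)$, eventually
\[
\E_\infty|\ell_{n,\lambda}-x_{n,\lambda}|\le Cx_{n,\lambda}^{1+c}.
\]
\end{Proposition}
\begin{proof}
We drop the indices $n,\lambda$. Let $\Phi(W)=1-e^{-\lambda|W|}\1_{\{\rad W<n\}}$. We have $0\le X-|W^1|\le\Xi$. By Lemma \ref{le:duration}, the events $\{T\le n\}$ and $\{\rad W^1<n\}$ can differ only if $3\rad W^2+3>n$. Therefore
\[
\Big|1-e^{-\lambda X}\1_{\{T\le n\}}-\sum_{j\ge1}\Phi(W^j)\Big|\le C(\lambda+e^{-cn})\,\Xi .
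\]
By \eqref{IKP},
\[
\Lambda\,\nu\Big[\sum_j\Phi(W^j)\Big]=1-e^{-\lambda}\prod_{i\le D}(1-F_i),
\]
and the right side differs from $\sum_iF_i$ by at most $\lambda+H(F_1,\dots,F_D)$. Since $\Lambda=\sum_ia_i$, Lemma \ref{le:later} gives
\[
\Lambda|\ell-x|\le C(\lambda+e^{-cn})Z+H(F_1,\dots,F_D)+\sum_{i\le D}|F_i-xa_i| .
\]
The right side has mean at most $Cx^{1+2c_2}$ for some $c_2>0$. This follows from \eqref{L1}, from the bound on $\Psi$, and from $x\ge x_{n,0}\sim r_n$ when $n$ is finite. Finally, $|\ell-x|\le1$ eventually, so
\[
\E_\infty|\ell-x|\le Cx^{1+c_2}+\P_\infty(\Lambda<x^{c_2}).
\]
By Lemma \ref{le:resistance} the last term is $O(x^p)$ for every $p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:tree} and \ref{th:dynamic}]
Fix $s>0$. We claim that
\begin{equation}\label{final}
\ell_{\infty,1/n}\sim\psi^{-1}(1/n),\qquad\ell_{n,0}\sim r_n,\qquad\ell_{n,s/v_n}\sim w(s)\,r_n,
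\end{equation}
both in mean and almost surely under $\P_\infty$. The statement in mean follows from Corollary \ref{cor:three} and Proposition \ref{prop:root}. The relative errors in that proposition are bounded by a negative power of $n$. So, by Borel--Cantelli, \eqref{final} holds almost surely along $n=\lceil\rho^k\rceil$, for every rational $\rho>1$. The left sides are eventually nonincreasing in $n$ and the right sides are regularly varying. Letting $\rho\downarrow1$ proves the claim.

Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT} states that if $1-E[e^{-\lambda X}]\sim g(\lambda)$ as $\lambda\to0$, with $g$ regularly varying of index $\beta\in(0,1)$, then $P(X>n)\sim g(1/n)/\Gamma(1-\beta)$. By \eqref{psi}, the first relation in \eqref{final} thus gives the tail $\sigma_n$ for $S$ and $A$. The second gives the tail $r_n$ for $T$. Both hold under $\nu$ almost surely, and under the averaged law
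\begin{equation}\label{annealed}
\mathbf P(\cdot)=\E_\infty[\nu(\cdot)].
\end{equation}
Since $\P_\infty$ is unimodular, an almost sure property of the root holds at all vertices \cite[Lemma 2.3]{AL}. This proves Theorem \ref{th:tree}.

For Theorem \ref{th:dynamic}, take $X=S$ and $\lambda=s/v_n$ with $s$ rational. Then
\[
\nu\big[e^{-\lambda S}\mid T>n\big]=\frac{\ell_{n,\lambda}-\ell_{\infty,\lambda}}{\ell_{n,0}}\longrightarrow w(s)-s^{1/\alpha},
\]
and likewise under $\mathbf P$. The limit is continuous in $s$ and equals $1$ at $s=0$, so it is the Laplace transform of a limit law on $[0,\infty)$. For each $\delta>0$, the integral of $1/(u^\alpha-s)$ over $u\geq s^{1/\alpha}+\delta$ tends to zero as $s\to\infty$. By \eqref{w} the transform then tends to zero, so the limit law has no atom at $0$.
\end{proof}

\section{Finite networks}\label{sec:finite}

\subsection{The stationary law and spanning forests}

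Let $G=(V,E)$ be a finite connected simple graph with at least one edge, and let $\e\in(0,1)$. A \emph{pattern} assigns a value $\omega(u,v)\in\{0,1\}$ to every ordered pair of neighbours. The value $0$ means that the grain sent from $u$ to $v$ is lost. Let $P_\e$ be the law under which the values are independent and equal to $0$ with probability $\e$. Call a configuration $\eta:V\to\N$ \emph{$\omega$-allowed} if there is no nonempty $U\subseteq V$ with
\begin{equation}\label{forbidden}
\eta(v)<\sum_{u\in U,\ u\sim v}\omega(u,v)\qquad\text{for all }v\in U .
\end{equation}
For $\omega\equiv1$ such sets are the forbidden subconfigurations of Dhar \cite{Dhar}.

\begin{Proposition}\label{prop:stationary}
The sandpile on $G$ has a unique stationary law $\pi$, and for stable $\eta$,
\[
\pi(\eta)\ \text{ is proportional to }\ P_\e(\eta\text{ is $\omega$-allowed}).
\]
\end{Proposition}

The proof is in Appendix \ref{app}. To use the formula, give each vertex $v$ one \emph{input} for each neighbour $u$. The input comes from $u$ if $\omega(u,v)=1$, and from an extra vertex, the \emph{sink}, otherwise. A \emph{forest} is a choice of one input at every vertex which creates no cycle. Following the chosen inputs then leads from each vertex to the sink.

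Put $t=\deg-1-\eta$. Then $\eta$ is stable and $\omega$-allowed exactly when $t$ is a \emph{parking function}: $t\ge0$, and every nonempty $U\subseteq V$ contains a vertex $v$ with more than $t(v)$ inputs from outside $U$. For any finite system of inputs, the number of parking functions equals the number of forests \cite[Theorem 2.1]{PS}.

The next lemma is the decomposition of J\'arai and Werning \cite{JW}, in directed form. For $Q\subseteq V$, the \emph{past} of $Q$ in a forest is the set of vertices whose path to the sink meets $Q$.

\begin{Lemma}\label{le:past}
Sample a pattern $\omega$ together with one of its forests, with probability proportional to $P_\e(\omega)$. Let $U$ be the past of $Q$. Then
\[
\pi(\eta|_Q\in\cdot)=E[p_{Q,U,\omega}(\cdot)],
\]
where $p_{Q,U,\omega}$ is a probability measure that depends only on $Q$, the degrees in $U$, the edges inside $U$ and the values of $\omega$ on these edges.
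\end{Lemma}
\begin{proof}
Fix $\omega$. Start with only the sink burnt, and let $v$ burn when more than $t(v)$ of its inputs come from burnt vertices. A function $t\ge0$ is a parking function exactly when all vertices burn. Let $U(t)$ be the set left unburnt when the vertices of $Q$ are not allowed to burn. For a fixed $U\supseteq Q$, the function $t$ is a parking function with $U(t)=U$ if and only if both of the following hold.
\begin{itemize}
\item[(i)] On $V\setminus U$ it is a parking function, once the inputs from $U$ are deleted.
\item[(ii)] On $U$, regard inputs from outside $U$ as coming from the sink, and delete them at the vertices of $U\setminus Q$. If $j(v)$ inputs were deleted at $v$, then $t-j$ is a parking function on $U$.
\end{itemize}
The number of such $t$ is the product of the numbers of forests of the two systems. This is the number of forests in which $Q$ has past $U$. Given $U(t)=U$, the restriction $t|_U$ is uniform on the set described in (ii), which defines $p_{Q,U,\omega}$. The claim follows on multiplying by $P_\e(\omega)$ and summing.
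\end{proof}

\subsection{Proof of Theorem \ref{th:network}}

The tails of the law $\mathbf P$ in \eqref{annealed} were found in Section \ref{sec:aval}. It remains to prove convergence.

Consider the forest of Lemma \ref{le:past} on $G_N$. A step from $v$ to a given neighbour has weight $1-\e$, and a step to the sink has weight $\e\deg(v)$. So the forest is generated by Wilson's algorithm, run with simple random walk killed with probability $\e$ at each step. Given the forest, the inputs which were not chosen are lost independently with probability $\e$.

Fix $r$, and start Wilson's algorithm from the vertices within distance $r$ of the uniform vertex. For fixed $\e$ the walks have geometric lifetimes. As $N\to\infty$, they therefore converge to the corresponding killed walks on $\T$. Now let $\e\to0$. Since $\T$ is transient, any fixed initial part of each loop-erased path is eventually constant. The limit is Wilson's algorithm rooted at infinity, which generates the oriented wired spanning forest \cite[Theorem 5.1]{BLPS}. Thus, in the iterated limit, the chosen inputs in the ball of radius $r$ converge in law to those of that forest. In particular, with probability tending to one, $\omega\equiv1$ in the ball.

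Let $Q$ be a ball of fixed radius. Its past in the wired spanning forest is finite, by one-endedness. If the past lies within distance $r-1$ of the root, it is determined by the chosen inputs within distance $r$. Letting $r\to\infty$, Lemma \ref{le:past} shows that the law of $\eta|_Q$ converges, jointly with the graph, to $E[p_{Q,U,1}]$. Here $U$ is the past of $Q$ in the wired spanning forest of $\T$.

This is the marginal of $\nu$ on $Q$. Indeed, the stationary law on a large ball of $\T$ is uniform on the allowed configurations \cite{Dhar}, when the inputs from outside the ball come from the sink and no others are lost. The proof of Lemma \ref{le:past} applies to it and gives the same limit.

Finally, in the absence of losses the events $\{X>n\}$, for $X\in\{S,A,T\}$, are determined by the first $n+1$ rounds, hence by the heights and degrees within distance $n$. The probability of a loss during these rounds vanishes in the iterated limit. This completes the proof. \qed

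\appendix

\section{The stationary law with random losses}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:stationary}]
Every toppling loses a grain with probability at least $\e$, so avalanches end almost surely. The maximal stable configuration can be reached from any other, so the stationary law is unique. It is enough to show that $\pi$ is preserved by adding a grain at a fixed vertex $o$ and stabilizing.

Let $\boldsymbol\omega=(\omega_k)_{k\in\Z}$ be independent patterns with law $P_\e$. The $k$-th toppling of $u$ will use $\omega_k(u,\cdot)$, and we think of $\omega_0(u,\cdot)$ as its most recent past toppling. Let $\mu$ be the product of counting measure on stable configurations and the law of $\boldsymbol\omega$. Put
\[
\mathcal R=\{(\eta,\boldsymbol\omega):\eta\text{ is stable and $\omega_0$-allowed}\},
\]
so that $0<\mu(\mathcal R)<\infty$. Given $(\eta,\boldsymbol\omega)$, add a grain at $o$ and stabilize. Call the result $\eta'$, and let $m(u)$ be the number of topplings of $u$. Define
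\[
\Theta(\eta,\boldsymbol\omega)=(\eta',\boldsymbol\omega'),\qquad\omega'_k(u,\cdot)=\omega_{k+m(u)}(u,\cdot).
\]

\paragraph{$\Theta$ maps $\mathcal R$ into itself.}
Adding a grain cannot create a set satisfying \eqref{forbidden}. Perform the topplings one at a time, updating the most recent pattern after each. Suppose that $U$ satisfies \eqref{forbidden} just after a toppling of $u$. Then $U\ne\{u\}$, since heights are nonnegative. Each neighbour $v$ has just gained the new value of $\omega(u,v)$, so $U\setminus\{u\}$ satisfied \eqref{forbidden} just before. Hence the configuration stays allowed.

\paragraph{$\Theta$ is injective on $\mathcal R$.}
Suppose that $(\eta^1,\boldsymbol\omega^1)$ and $(\eta^2,\boldsymbol\omega^2)$ in $\mathcal R$ have the same image $(\eta',\boldsymbol\omega')$, with toppling numbers $m_1$ and $m_2$. For $i=1,2$,
\begin{equation}\label{account}
\eta'(v)=\eta^i(v)+\1_{\{v=o\}}-\deg(v)\,m_i(v)+\sum_{u\sim v}\ \sum_{k=1-m_i(u)}^{0}\omega'_k(u,v).
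\end{equation}
If $m_1=m_2$, the two points coincide. Otherwise we may assume that $M=\max(m_2-m_1)\ge1$. Let $U$ be the set where this maximum is attained. Compare the inner sums in \eqref{account} for $i=2$ and $i=1$. Their difference is at most $M-1$ if $u\notin U$. If $u\in U$, it consists of $M$ terms, one of which is $\omega'_{-m_1(u)}(u,v)=\omega^1_0(u,v)$. So for $v\in U$,
\[
\eta^1(v)\le\eta^2(v)-M\deg(v)+(M-1)\deg(v)+\sum_{u\in U,\,u\sim v}\omega^1_0(u,v)
<\sum_{u\in U,\,u\sim v}\omega^1_0(u,v),
\]
because $\eta^2$ is stable. This contradicts $(\eta^1,\boldsymbol\omega^1)\in\mathcal R$.

\paragraph{Conclusion.}
Partition $\mathcal R$ according to the values of $(\eta,m,\eta')$. On each of these countably many pieces, $\Theta$ acts on $\boldsymbol\omega$ by a fixed shift, so it preserves $\mu$. Since $\Theta$ is injective and $\mu(\mathcal R)<\infty$, it preserves the restriction of $\mu$ to $\mathcal R$. Under the normalized restriction, $\eta$ has law $\pi$ and is independent of $(\omega_k)_{k\ge1}$, which keeps its original law. Hence $\eta'$ is obtained from $\eta$ by one addition at $o$ in the sandpile dynamics, and it also has law $\pi$.
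\end{proof}

\end{document}
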